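\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\aff}{\operatorname{aff}}

\title{A Short Proof of the Hibi--Li Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fourier's theorem, conjectured by Hibi and Li, that the chain polytope of a finite poset has at least as many faces as the order polytope in each dimension.
Because chain--order polytopes have $0/1$ vertices, turning an order coordinate into a chain coordinate changes the face polynomial by a sum of products with nonnegative coefficients.
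Admissibility plays no role, so we obtain monotonicity for all marked chain--order polytopes.
The known strict inequalities follow from the same formula.
\end{abstract}
\maketitle

\section{Introduction}

Stanley \cite{Sta86} showed that the order polytope $\OO(P)$ and the chain polytope $\CC(P)$ of a finite poset $P$ share their Ehrhart polynomial and their number of vertices.
Hibi and Li \cite{HL16} compared the numbers of facets and conjectured that $\CC(P)$ never has fewer faces of a given dimension than $\OO(P)$.
This was confirmed for edges \cite{HLSS17}, for two-dimensional faces \cite{FLM26}, and for several classes of posets \cite{AFJ26,FL24}.
Fourier \cite{Fou26} then proved the conjecture, using the admissible chain--order polytopes of Fang and Fourier \cite{FF16}.
The equality case was settled by Fourier and by Goel \cite{Goe26}, who builds on Fourier's lemmas and also gives a sharp lower bound for the differences.

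In this paper we give a simpler proof of Fourier's theorem.
We write $f_k(Q)$ for the number of $k$-faces of a polytope $Q$, and $F_Q(t)=\sum_{k\geq0}f_k(Q)t^k$, where $Q$ counts as a face of itself.
Inequalities between Laurent polynomials in $t$ are meant coefficientwise.

\begin{theorem}[{\cite[Theorem~1.1]{Fou26}}]\label{thm:main}
Every finite poset $P$ satisfies
\[
 f_k(\OO(P))\leq f_k(\CC(P))\qquad\text{for all }k\geq0.
\]
\end{theorem}

Each subset $D\subseteq P$ gives a polytope $Q_D(P)$ with chain coordinates on $D$ and order coordinates elsewhere.
We prove that $F_{Q_D(P)}\leq F_{Q_{D'}(P)}$ for arbitrary $D\subseteq D'$, whereas \cite{Fou26} treats the admissible case, in which both sets are order ideals.
The marked version, Theorem~\ref{thm:marked}, settles the bounded case of a conjecture of Fang, Fourier, Litza and Pegel \cite[Conjecture~7.10]{FFLP20}.

\medskip
\noindent\textbf{Outline of the proof.}
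The framework is Fourier's.
We change one coordinate at a time, view two consecutive polytopes over a common base $B$ with fibres $[L,U]$ and $[0,U-L]$, and count faces over each face of $B$ separately.
At this point \cite{Fou26} introduces two subdivisions of $B$.
It proves them transverse by clipping and a computation of conormal spaces, and it bounds the size of their common refinement by a case distinction and a graph connectivity argument.

We replace these steps by one observation.
The vertices of $B$ are $0/1$ vectors (Section~\ref{sec:polytopes}), so each of them satisfies $L=0$ or $U=1$ (Section~\ref{sec:change}).
Write a point as a weighted average of vertices.
Then the active terms of $L$ and those of $U$ are controlled by disjoint sets of weights, and can be prescribed independently.
The face count therefore factors (Section~\ref{sec:count}), and Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.
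Only textbook facts about polytopes are assumed.

The last two sections are not needed for Theorem~\ref{thm:main}.
Section~\ref{sec:star} recovers Goel's bound, and Section~\ref{sec:marked} treats marked posets.

\section{Chain--order polytopes and their vertices}\label{sec:polytopes}

Adjoin to $P$ a minimum $\hat0$ and a maximum $\hat1$, and extend every $x\in\mathbb R^P$ by $x_{\hat0}=0$ and $x_{\hat1}=1$.
For $D\subseteq P$, the \emph{chain--order polytope} $Q_D(P)\subseteq\mathbb R^P$ of \cite{FFLP20} is given by $x_p\geq0$ for $p\in D$ and
\begin{equation}\label{eq:chain}
 x_a+x_{p_1}+\dots+x_{p_s}\leq x_b
\end{equation}
for all chains $a<p_1<\dots<p_s<b$ in $P\cup\{\hat0,\hat1\}$ with $s\geq0$, $p_1,\dots,p_s\in D$ and $a,b\notin D$.
It lies in $[0,1]^P$.
The extreme cases are $Q_\varnothing(P)=\OO(P)$ and $Q_P(P)=\CC(P)$.

\begin{lemma}\label{lem:vertices}
Every vertex of $Q_D(P)$ lies in $\{0,1\}^P$.
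\end{lemma}

This is known \cite[Section~2.3]{FFLP20}.
For completeness we give the usual level-set argument, based on the inverse of the transfer map.

\begin{proof}
Let $x\in Q_D(P)$.
Put $y_p=x_p$ for $p\notin D$, and recursively $y_p=x_p+\max_{p'<p}y_{p'}$ for $p\in D$.
Unfolding the recursion and using \eqref{eq:chain} gives $y_p\leq x_b$ whenever $p<b$ and $b\notin D$.
The interval $I_p=[y_p-x_p,y_p)\subseteq[0,1)$ has length $x_p$.
For a chain as in \eqref{eq:chain}, the intervals $I_a,I_{p_1},\dots,I_{p_s}$ follow one another without overlap inside $I_b=[0,x_b)$.
Hence, for each $h\in[0,1)$, the indicator vector $x^h$ of $\{p:h\in I_p\}$ belongs to $Q_D(P)$.
So $x=\int_0^1x^h\,dh$ is a convex combination of $0/1$ points of $Q_D(P)$.
\end{proof}

\section{Changing one coordinate}\label{sec:change}

Fix any $q\in P\setminus D$, and put
\[
 Q=Q_D(P),\qquad Q'=Q_{D\cup\{q\}}(P),\qquad B=Q_D(P\setminus\{q\}).
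\]
Consider the two nonempty families of affine functions on $B$
\begin{align*}
 \ell_i(u)&=u_a+u_{p_1}+\dots+u_{p_s}, & i&=(a<p_1<\dots<p_s<q),\\
 g_j(u)&=u_b-u_{p_1}-\dots-u_{p_s}, & j&=(q<p_1<\dots<p_s<b),
\end{align*}
where again $s\geq0$, $p_1,\dots,p_s\in D$ and $a,b\notin D$.
Let $L=\max_i\ell_i$ and $U=\min_jg_j$.

\begin{proposition}\label{prop:fibres}
We have $L\leq U$ on $B$, and
\begin{align*}
 Q&=\{(u,z):u\in B,\ \ell_i(u)\leq z\leq g_j(u)\text{ for all }i,j\},\\
 Q'&=\{(u,w):u\in B,\ 0\leq w\leq g_j(u)-\ell_i(u)\text{ for all }i,j\}.
\end{align*}
At each vertex of $B$, all $\ell_i$ equal $0$ or all $g_j$ equal $1$.
\end{proposition}

\begin{proof}
For both $Q$ and $Q'$, the defining inequalities without $x_q$ are those of $B$, and the ones with $x_q$ are those displayed.
Joining the chains $i$ and $j$ and deleting $q$ shows that $\ell_i\leq g_j$ is a defining inequality of $B$.
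Thus $0\leq\ell_i\leq g_j\leq1$ on $B$ for all $i,j$.
At a vertex these values are integers by Lemma~\ref{lem:vertices}, so one nonzero $\ell_i$ forces every $g_j$ to be $1$.
\end{proof}

\section{Independence and face counting}\label{sec:count}

Fix a nonempty face $E$ of $B$.
For $u\in\relint(E)$, put
\[
 S(u)=\{i:\ell_i(u)=L(u)\},\qquad T(u)=\{j:g_j(u)=U(u)\},
\]
and let $\mathcal S_E$ and $\mathcal T_E$ be the collections of sets arising in this way.
For $S\in\mathcal S_E$, let $r(S)$ be the dimension of the span of the functions $(\ell_i-\ell_{i'})|_E$ with $i,i'\in S$.
These functions have a common zero, so $r(S)$ is the codimension of their zero set in $\aff(E)$.
Define $r(T)$ for $T\in\mathcal T_E$ in the same way from the $g_j$, and set
\[
 \sigma_E=\sum_{S\in\mathcal S_E}t^{-r(S)},\qquad \tau_E=\sum_{T\in\mathcal T_E}t^{-r(T)}.
\]

\begin{lemma}\label{lem:generic}
We have $\sigma_E\geq1$, with equality if $L$ is affine on $E$.
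The same holds for $\tau_E$ and $U$.
\end{lemma}

\begin{proof}
Choose $u\in\relint(E)$ outside the zero sets of those $\ell_i-\ell_{i'}$ that do not vanish identically on $E$.
Then $r(S(u))=0$.
If $L|_E$ is affine, then the nonnegative affine function $(L-\ell_i)|_E$ vanishes on all of $E$ or nowhere on $\relint(E)$, so $\mathcal S_E$ has only one member.
The argument for $U$ is the same.
\end{proof}

\begin{lemma}[Independence]\label{lem:independence}
For all $S\in\mathcal S_E$ and $T\in\mathcal T_E$, there is a point $u\in\relint(E)$ with $S(u)=S$ and $T(u)=T$.
The equations $\ell_i=\ell_{i'}$ $(i,i'\in S)$ and $g_j=g_{j'}$ $(j,j'\in T)$ together define an affine subspace of codimension $r(S)+r(T)$ in $\aff(E)$.
\end{lemma}

For admissible steps, the second assertion is Fourier's transversality \cite[Proposition~5.2]{Fou26}.
It is the first assertion that makes the count exact.

\begin{proof}
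By Proposition~\ref{prop:fibres}, we can split the vertex set of $E$ as $V_1\sqcup V_2$ so that all $g_j$ equal $1$ on $V_1$ and all $\ell_i$ equal $0$ on $V_2$.
The points of $\relint(E)$ are the averages $u=\frac1M\sum_v\mu_vv$ of the vertices with arbitrary weights $\mu_v>0$, where $M=\sum_v\mu_v$.
For such a point,
\[
 M\ell_i(u)=\sum_{v\in V_1}\mu_v\ell_i(v),\qquad
 M\bigl(1-g_j(u)\bigr)=\sum_{v\in V_2}\mu_v\bigl(1-g_j(v)\bigr).
\]
So $S(u)$ depends only on the weights on $V_1$, and $T(u)$ only on the weights on $V_2$.
Take the former from a point realizing $S$ and the latter from a point realizing $T$.
This proves the first assertion.

A function on $E$ that lies both in the span of the $\ell_i-\ell_{i'}$ and in the span of the $g_j-g_{j'}$ vanishes on $V_2$ and on $V_1$, hence on $E$.
The dimensions of the two spans therefore add, which proves the second assertion.
\end{proof}

We use the standard description of the faces of a polytope given by inequalities; see \cite[Chapter~2]{Zie95}.
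Two points lie in the relative interior of the same face exactly when the same inequalities are tight at them, and these inequalities, read as equations, define the affine hull of that face.
In particular, the relative interior of a nonempty face of $Q$ or $Q'$ projects into the relative interior of a single face of $B$, called its \emph{carrier}.

\begin{proposition}\label{prop:product}
The faces with carrier $E$ contribute
\begin{equation}\label{eq:product}
 t^{\dim E}(\sigma_E-1)(\tau_E-1)
\end{equation}
to $F_{Q'}-F_Q$.
\end{proposition}

\begin{proof}
Put $e=\dim E$.
Suppose first that $L=U$ at some point of $\relint(E)$.
Then some inequality $\ell_i\leq g_j$ is tight there, hence on all of $E$, so $L=U$ is affine on $E$.
By Lemma~\ref{lem:generic}, $\sigma_E=\tau_E=1$, and $S(u)$ and $T(u)$ do not depend on $u$.
Each of $Q$ and $Q'$ thus has exactly one face with carrier $E$, the graph of an affine function on $E$.
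The contribution is $0$, as claimed.

Now let $L<U$ on $\relint(E)$.
We sort the points over $u\in\relint(E)$ by their position in the fibre, and record which inequalities are tight besides those of $B$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
 &\text{position}&\text{tight inequalities}&\text{faces}\\ \hline
 Q&L<z<U&\text{none}&t^{e+1}\\
  &z=L&z=\ell_i\quad(i\in S(u))&t^e\sigma_E\\
  &z=U&z=g_j\quad(j\in T(u))&t^e\tau_E\\ \hline
 Q'&0<w<U-L&\text{none}&t^{e+1}\\
  &w=0&w=0&t^e\\
  &w=U-L&w=g_j-\ell_i\quad(i\in S(u),\ j\in T(u))&t^e\sigma_E\tau_E
\end{array}
\]
Indeed, the second row gives one face for each $S\in\mathcal S_E$.
Its equations say that the $\ell_i$ with $i\in S$ agree, and they determine $z$, so its dimension is $e-r(S)$.
The third row is analogous.
In the last row, the equations say that the $\ell_i$ with $i\in S(u)$ agree and that the $g_j$ with $j\in T(u)$ agree, and they determine $w$.
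By Lemma~\ref{lem:independence}, this gives one face of dimension $e-r(S)-r(T)$ for every pair $(S,T)\in\mathcal S_E\times\mathcal T_E$.
The contribution is therefore $t^e(1+\sigma_E\tau_E-\sigma_E-\tau_E)$.
\end{proof}

\section{Proof of the Hibi--Li inequalities}\label{sec:proof}

Summing Proposition~\ref{prop:product} over the nonempty faces $E$ of $B$ and applying Lemma~\ref{lem:generic}, we obtain
\[
 F_{Q_{D\cup\{q\}}(P)}-F_{Q_D(P)}=\sum_Et^{\dim E}(\sigma_E-1)(\tau_E-1)\geq0.
\]
Adding elements one at a time, in any order, gives
\begin{equation}\label{eq:monotone}
 F_{Q_D(P)}\leq F_{Q_{D'}(P)}\qquad(D\subseteq D'\subseteq P).
\end{equation}
The case $D=\varnothing$, $D'=P$ is Theorem~\ref{thm:main}.\qed

\section{The five-element star and strict inequalities}\label{sec:star}

A \emph{star} in $P$ consists of elements $a,b<q<c,d$ such that $\{a,b\}$ and $\{c,d\}$ are two-element antichains.
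By \cite[Theorem~2.1]{HL16}, $\OO(P)$ and $\CC(P)$ are unimodularly equivalent if and only if $P$ has no star.
The following local estimate also underlies the strictness proofs in \cite{Fou26,Goe26}.

\begin{lemma}\label{lem:wall}
If neither $L$ nor $U$ is affine on $E$, then \eqref{eq:product} is at least $t^{\dim E-2}(1+t)^2$.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma_E\geq2+t^{-1}$, the case of $\tau_E$ being the same.
Consider those zero sets of the differences $\ell_i-\ell_{i'}$ that are hyperplanes in $\aff(E)$.
The points of $\relint(E)$ outside them are dense in $E$ and have $r(S(u))=0$.
As $L|_E$ is not affine, two such points have different sets $S(u)$.
After a small perturbation, no point of the segment between them lies on two distinct hyperplanes.
Since $S(u)$ is not constant on the segment, two distinct functions $\ell_i|_E$ attain the maximum at one of its points.
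There $r(S(u))=1$.
\end{proof}

\begin{theorem}[Goel \cite{Goe26}]\label{thm:strict}
If $P$ has $n$ elements and contains a star, then
\[
 F_{\CC(P)}-F_{\OO(P)}\geq t^2(1+t)^{n-3}.
\]
In particular, $f_k(\OO(P))<f_k(\CC(P))$ for $2\leq k\leq n-1$.
\end{theorem}

\begin{proof}
We change the centre $q$ of the star last, so that $D=P\setminus\{q\}$ and $B=\CC(D)$.
For $\{a,b,c,d\}\subseteq W\subseteq D$, the points of $B$ supported on $W$ form a face of dimension $|W|$.
On the smallest of these faces, $L=\max(u_a,u_b)$ and $U=1-\max(u_c,u_d)$.
So Lemma~\ref{lem:wall} applies to all of them, and the last step contributes at least $\sum_Wt^{|W|-2}(1+t)^2=t^2(1+t)^{n-3}$.
The earlier steps are covered by \eqref{eq:monotone}.
\end{proof}

When $P$ is the star itself, the last step has $\sigma_B=\tau_B=2+t^{-1}$.
The term of $E=B$ is then $t^2+2t^3+t^4$, which agrees with the difference computed in \cite[Section~7]{Fou26}.

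\section{Marked posets}\label{sec:marked}

\subsection{Monotonicity for arbitrary partitions}
Let $A\subseteq P$ contain all extremal elements, and let $\lambda:A\to\mathbb R$ be order-preserving.
We no longer adjoin $\hat0$ and $\hat1$.
For $D\subseteq P\setminus A$, the \emph{marked chain--order polytope} $Q_D(P,\lambda)\subseteq\mathbb R^P$ is given by $x|_A=\lambda$, by $x_p\geq0$ for $p\in D$, and by \eqref{eq:chain} for chains in $P$.
The cases $D=\varnothing$ and $D=P\setminus A$ are the marked order and chain polytopes $\OO(P,\lambda)$ and $\CC(P,\lambda)$ of \cite{ABS11}.

\begin{theorem}\label{thm:marked}
For all $D\subseteq D'\subseteq P\setminus A$, we have $F_{Q_D(P,\lambda)}\leq F_{Q_{D'}(P,\lambda)}$.
\end{theorem}

The proof applies the Cayley trick to the decomposition of $\lambda$ into $0/1$ markings used in \cite{FFP20}.

\begin{proof}
We may assume $D'=D\cup\{q\}$ with $q\notin D$.
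If $\lambda$ is constant, both polytopes are points.
Otherwise translate the non-chain coordinates and rescale, so that $\lambda$ takes the values $0=h_0<\dots<h_m=1$.
The indicator vectors $\omega_1,\dots,\omega_m$ of the sets $\{a\in A:\lambda(a)\geq h_k\}$ are the vertices of an $(m-1)$-simplex $\Delta$, and $\lambda=\sum_k(h_k-h_{k-1})\omega_k$ lies in $\relint(\Delta)$.

Write $\pi(x)=x|_A$.
Define $Q_D(P,\Delta)$ by relaxing $\pi(x)=\lambda$ to $\pi(x)\in\Delta$.
The proof of Lemma~\ref{lem:vertices} applies to this polytope, since $\pi(x^h)$, the indicator vector of $\{a\in A:x_a>h\}$, is one of the $\omega_k$.
So its vertices are $0/1$ vectors, and $\pi$ sends them to vertices of $\Delta$.
Sections~\ref{sec:change} and~\ref{sec:count} and Lemma~\ref{lem:wall} now hold without change for
\[
 Q=Q_D(P,\Delta),\qquad Q'=Q_{D'}(P,\Delta),\qquad B=Q_D(P\setminus\{q\},\Delta).
\]

Let $G$ be a nonempty face of one of these polytopes.
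As $\Delta$ is a simplex, $\pi(G)$ is a face of $\Delta$, with relative interior $\pi(\relint(G))$.
Call $G$ \emph{full} if $\pi(G)=\Delta$, or equivalently if $\relint(G)$ meets $\pi^{-1}(\lambda)$.
Comparing tight inequalities shows that $G\mapsto G\cap\pi^{-1}(\lambda)$ is a bijection from the full faces to the nonempty faces of the slice over $\lambda$, and that it lowers dimensions by $m-1$.
If $G$ has carrier $E$, then $\relint(\pi(G))\subseteq\relint(\pi(E))$, so $G$ is full exactly when $E$ is.
Proposition~\ref{prop:product} gives
\begin{equation}\label{eq:marked}
 F_{Q_{D'}(P,\lambda)}-F_{Q_D(P,\lambda)}=\sum_{E\text{ full}}t^{\dim E-m+1}(\sigma_E-1)(\tau_E-1),
\end{equation}
which is nonnegative by Lemma~\ref{lem:generic}.
\end{proof}

\subsection{The marked equality case}
The freedom to change any coordinate last also gives Fourier's marked strictness theorem without passing to regular markings.

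\begin{theorem}[{\cite[Theorem~8.2]{Fou26}}]
Let $n=\dim\CC(P,\lambda)$.
Either a unimodular linear map of $\mathbb R^P$ fixing the marked coordinates takes $\OO(P,\lambda)$ to $\CC(P,\lambda)$, or $f_k(\OO(P,\lambda))<f_k(\CC(P,\lambda))$ for $2\leq k\leq n-1$.
\end{theorem}

\begin{proof}
For $p\in P$, let $\alpha_p$ be the largest value of $\lambda$ weakly below $p$, and $\beta_p$ the smallest value weakly above $p$.
For unmarked $q$, the set $K=\{p<q:\beta_p>\alpha_q\}$ consists of unmarked elements.
Call $q$ \emph{simple from below} if $K$ is a chain and $\alpha_p=\alpha_q$ for all $p\in K$.
Define \emph{simple from above} by reversing the order and negating $\lambda$.
Write $B_\lambda=Q_D(P\setminus\{q\},\lambda)$.

\smallskip
\noindent\emph{Every unmarked element is simple from some side.}
Let $q$ be simple from below, and let $D$ be arbitrary with $q\notin D$.
Choose $a_0\in A$ below all of $K\cup\{q\}$ with $\lambda(a_0)=\alpha_q$.
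Among the elements summed in $\ell_i$, those outside $K$ form an initial segment.
If it is nonempty, its sum on $B_\lambda$ is at most $\beta_p\leq\alpha_q$, where $p$ is its last element, and replacing it by $a_0$ does not decrease $\ell_i$.
So $L$ is a maximum over chains in the totally ordered set $\{a_0\}\cup K$.
By the inequalities of $B_\lambda$, this maximum is always attained by the chain consisting of the last element of that set outside $D$ and all later ones.
Thus $L$ equals a single $\ell_i$ on $B_\lambda$.
Dually, if $q$ is simple from above, then $U$ equals a single $g_j$.
As in \cite[Proposition~2.8]{FFLP20}, the step at $q$ is then realized by the unimodular map $w=z-\ell_i(u)$ or $w=g_j(u)-z$.
Composing these maps gives the first alternative.

\smallskip
\noindent\emph{Some $q$ is simple from neither side.}
Change $q$ last, so that $D=P\setminus(A\cup\{q\})$.
For $W\subseteq D$, let $E_W$ be the face of $B_\lambda$ on which the coordinates in $D\setminus W$ vanish.
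If some $p\in K$ has $\alpha_p<\alpha_q$, then $L=\max(\alpha_q,\alpha_p+u_p)$ on the segment $E_{\{p\}}$, where $0\leq u_p\leq\beta_p-\alpha_p$.
Otherwise $K$ contains incomparable elements $p,p'$, and $L=\alpha_q+\max(u_p,u_{p'})$ on the rectangle $E_{\{p,p'\}}$.
In both cases $L$ is not affine.
Arguing dually for $U$ and taking the union of the two index sets, we find a face $E_W$ of dimension at most $4$ on which neither $L$ nor $U$ is affine.

As $L$ is convex and $U$ is concave, it follows that $L\neq U$ on $B_\lambda$, so $\dim B_\lambda=n-1$.
For each $e$ with $\dim E_W\leq e\leq n-1$, some $e$-face of $B_\lambda$ contains $E_W$.
By Lemma~\ref{lem:wall}, the corresponding full face contributes at least $t^{e-2}(1+t)^2$ to \eqref{eq:marked}.
These terms cover all degrees $2,\dots,n-1$, and Theorem~\ref{thm:marked} handles the earlier steps.
\end{proof}

\end{document}
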